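\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\a{\mathfrak a}\def\h{\mathfrak h}\def\k{\mathfrak k}\def\l{\mathfrak l}
\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}\def\r{\mathfrak r}
\def\t{\mathfrak t}\def\bs{\backslash}\def\ga{\gamma}\def\Ga{\Gamma}
\def\la{\lambda}\def\La{\Lambda}\def\ph{\varphi}\def\e{\varepsilon}
\def\CU{\mathcal U}\def\CO{\mathcal O}\def\CE{\mathcal E}\def\CL{\mathcal L}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\supp}{supp}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An elementary proof of the Lefschetz formula\\ for torus actions}
\author{Claude}
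\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\bigskip
\noindent{\bf Introduction}
\medskip

Let $\Ga$ be a uniform lattice in a Lie group $G$, and let $A$ be the split part of a noncompact maximal torus. Deitmar's Lefschetz formula \cite{D1} equates a weighted count of compact $A$-orbits with the trace of $A$ on the $\n$-cohomology of the representations in $L^2(\Ga\bs G)$. We prove it from the Selberg trace formula, the short time expansion of the heat kernel and the basic properties of Harish-Chandra modules.

Each side is computed as a limit. For the orbits we use a truncated heat kernel as test function. Its traces do not depend on the time, so the time may tend to zero, and the Euler characteristics appear. For the cohomology we follow a ray $a_t$ in the negative Weyl chamber and show that, for an irreducible unitary module $V$ and $t\to\infty$,
$$
\text{character of }V\text{ at }\ell a_t\;=\;\text{character of }V/\n^\kappa V\text{ at }\ell a_t\;+\;O(e^{-(\kappa-1)t}),
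$$
as distributions in the Levi variable $\ell$. The two sides of the required character identity then differ by an exponential polynomial which decays faster than every exponential. So they are equal.

The formula goes back to Juhl in real rank one, see \cite{Ju}. The proofs in \cite{D1} and \cite{D2} rest on two deep inputs. One is Harish-Chandra's theory of orbital integrals, including the limit formula. The other is the character formula of Hecht and Schmid \cite{HS}, whose proof uses the regularity theorem, coherent continuation, the Langlands classification and estimates of tempered characters. (The recent twisted version \cite{Hu} follows the same route, and \cite{SV} uses sheaf theory.) We use none of these results and no proposition of \cite{D1}. Sections 1 and 3 prove what is needed of the two inputs. Mackey theory, used in \cite{D1} for nonreductive $G$, is replaced by counting the orbits in a finite set.

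Several ideas are borrowed. Test functions supported on conjugates of contracting elements are those of Juhl and Deitmar. Index kernels as test functions occur in \cite{BM}, \cite{La}, \cite{MS}, \cite{Sh}, and the cancellation in Section 1 is Patodi's \cite{Pa}. Section 3 is modelled on Casselman's $p$-adic theorem \cite{C1}. Its differential equations and its use of the Artin--Rees lemma come from the theory of real Jacquet modules \cite{C2}, \cite{Wa}. The step I have not seen elsewhere is the direct proof of the asymptotic formula above, in Lemmas \ref{shrink} and \ref{asym}.

\section{Euler-Poincar\'e functions}

Throughout, $H$ is a connected semisimple Lie group with finite center and maximal compact subgroup $K$. Let $T=AB$ be a noncompact Cartan subgroup, stable under the Cartan involution, with $A$ connected and split and $B\subset K$. Let $P=MAN$ be a parabolic subgroup, $\bar N$ the opposite of $N$, and put $L=MA$, $K_M=K\cap M$, $r=\dim A$. The chamber $A^-$ is the set of $a\in A$ that contract $\n$. German letters denote complexified Lie algebras, an index $0$ marks the real ones, and $\m=\k_M\oplus\p_M$ is the Cartan decomposition. Fix a Haar measure on $A$ and a finite dimensional unitary representation $\tau$ of $K_M$, with dual $\breve\tau$.

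Let $n$ be the dimension of the symmetric space $M/K_M$, and $|m|$ the distance from $mK_M$ to the origin. The fixed set $X^b$ of $b\in K_M$ is the symmetric space of the centralizer $M_b$. Write $n_b$ for its dimension and $\p_b$, $\p_b^\perp$ for its real tangent and normal spaces at the origin. The Haar measures of $M$ and $M_b$ are given by the Riemannian volume and by mass one on the maximal compact subgroup. Orbital integrals are denoted by $\CO$.

\begin{proposition}\label{ep}
For $0<t\le\e^2\le1$ there is a $K_M$-central, $K_M$-finite function $f_{\e,t}\in C_c^\infty(M)$, supported in $|m|\le\e$, such that
$$
\tr(a f_{\e,t}\,|\,W)=\sum_p(-1)^p\tr\big(a\,|\,(W\otimes\wedge^p\p_M\otimes V_{\breve\tau})^{K_M}\big)
$$
for all $a\in A$ and all Harish-Chandra modules $W$ of $L$. The derivatives of order $j$ of $f_{\e,\e^2}$ are $O(\e^{-n-j})$.
\end{proposition}

\prf
Grade $E=\wedge^*\p_M\otimes V_{\breve\tau}$ by parity, and let $D=d^\nabla+(d^\nabla)^*$ be the twisted de Rham operator on the associated bundle over $M/K_M$. An invariant operator on this bundle is given by an $\End(E)$-valued distribution $u$ on $M$ with $u(kmk')=k\,u(m)\,k'$. If $u$ has compact support, it acts on the finite dimensional space $(W\otimes E)^{K_M}$ by $\int m\otimes u(m)\,dm$. This action respects composition and commutes with $A$. If $u$ is also smooth and even, the supertrace of $au$ on this space is $\tr(a\,\str u\,|\,W)$.

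The kernel $h_t$ of $e^{-tD^2}$ has the expansion \cite[Ch.~2]{BGV}
\begin{equation}\label{heat}
h_t(\exp(-X))\sim(4\pi t)^{-n/2}e^{-|X|^2/4t}\sum_{j\ge0}t^ju_j(X),
\end{equation}
locally uniformly with all derivatives. So for $t,|m|\le1$ its derivatives of order $j$ are $O((\sqrt t+|m|)^{-n-j})$, and they are $O(t^\infty)$ away from $K_M$.

Put $Q=\int_0^tDh_s\,ds$, so that $DQ=QD=1-h_t$. Let $\chi(m)=\chi_1(|m|/\e)$, where $\chi_1$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Then
$$
S:=1-\tfrac12\big(D\circ(\chi Q)+(\chi Q)\circ D\big)=\chi h_t+S',
$$
where $S'$ is pointwise bilinear in $d\chi$ and $Q$. Thus $S$ is smooth. Put $f_{\e,t}=\str S$. As $D$ and $\chi Q$ are odd, $aS$ and $a$ have the same supertrace on $(W\otimes E)^{K_M}$. The bounds on the derivatives follow from those for $h_t$.
\qed

Let $F_b\in\End(\wedge^*\p_b)$ be the Weitzenb\"ock curvature term of the Hodge Laplacian of $X^b$. Define the {\bf Euler density}
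$$
\omega(b)=\frac{\str\,(-F_b)^{n_b/2}}{(4\pi)^{n_b/2}\,(n_b/2)!},
$$
with $\omega(b)=0$ if $n_b$ is odd. The Gauss--Bonnet--Chern theorem, in the form given in \cite{Pa}, says that $\chi(Y)=\omega(b)\vol(Y)$ for every compact manifold $Y$ covered by $X^b$.

\begin{proposition}\label{orb}
Fix $\e$ and a semisimple $m\in M$. As $t\to0$, the orbital integral $\CO_m(f_{\e,t})$ tends to $\omega(b)\tr\breve\tau(b)$ if $m$ is conjugate to some $b\in B$, and to zero otherwise.
\end{proposition}

\prf
We have $f_{\e,t}=\chi\str h_t+O(t^\infty)$. The class of $m$ is closed, so the limit is zero if the class misses $K_M$. Let $m=b\in K_M$. Normal coordinates along $X^b$ give
$$
\CO_b(f_{\e,t})=\int_{\p_b^\perp}f_{\e,t}(e^{-Y}be^Y)\,v(Y)\,dY
$$
with $v$ smooth and $v(0)=1$. Write $e^{-Y}be^Y=b\exp(-X)k$ with $k\in K_M$. Then $X=(b^{-1}-1)Y+O(|Y|^2)$ and $k=1+O(|Y|^2)$. Nonpositive curvature gives $|X|\ge|(1-b)Y|$.

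Filter $\End(E)$ by giving degree one to exterior and interior multiplication by vectors of $\p_b$, and degree zero to those by vectors of $\p_b^\perp$ and to $\End(V_{\breve\tau})$. The supertrace vanishes in degrees below $2n_b$. The element $b$ has degree zero and $\k_M$ acts in degree at most two. We have $D^2=\nabla^*\nabla+F$, where $F$ agrees with $F_b$ up to terms of degree at most three. In the radial gauge of (\ref{heat}) the connection form is $\k_M$-valued and vanishes at $0$. The transport equations obtain $u_j$ from $D^2u_{j-1}$ by a scalar radial integration, with $u_0$ scalar, $u_0(0)=1$ and $ju_j(0)=-(D^2u_{j-1})(0)$. By induction $u_j$ has degree at most $4j$, and
$$
u_j(0)\equiv(-F_b)^j/j!\quad\text{modulo degrees below }4j.
$$

Taylor expansion of $k$ now gives $\str(b\,u_j(X)k)=O(|Y|^{2(n_b-2j)})$ for $2j\le n_b$. After the substitution $Y\mapsto\sqrt t\,Y$, the $j$-th term of (\ref{heat}) therefore contributes $O(t^{|j-n_b/2|})$, for every $j$. Only $j=n_b/2$ survives, and the limit is
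$$
\omega(b)\det(1-b|\p_b^\perp)\tr\breve\tau(b)\int_{\p_b^\perp}\frac{e^{-|(1-b)Y|^2/4}}{(4\pi)^{(n-n_b)/2}}\,dY=\omega(b)\tr\breve\tau(b).
$$

Suppose $\omega(b)\ne0$. We must conjugate $b$ into $B$. The operator $F_b$ is a quadratic expression in the action of the Lie algebra of $K_M\cap M_b$. So $\omega(b)$ is a derivative at $k=1$ of the function $\str(k|\wedge^*\p_b)=\det(1-k|\p_b)$ on this group. Hence a maximal abelian subalgebra $\t_b$ of $\k_M\cap\m_b$ has no zero weight in $\p_b$, and $\a\oplus\t_b$ is a Cartan subalgebra of $\a\oplus\m_b$. The latter algebra is the centralizer of the semisimple inner automorphism $\Ad(ab)$, $a\in A^-$, so it has the rank of $\h$. Thus $\dim\t_b=\dim B$, and after conjugation in $K_M$ the algebra $\t_b$ is that of $B$. Now $b$ centralizes the Lie algebra of $T$, which means $b\in B$.
\qed

\section{De-twisted Euler characteristics}

For a compact manifold $X$ with Poincar\'e polynomial $P_X$, the {\bf $r$-th de-twisted Euler characteristic} of \cite{D1} is
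$$
\chi_r(X)=(-1)^r\sum_j(-1)^j\binom jr\dim H^j(X)=\frac1{r!}P_X^{(r)}(-1).
$$
A discrete subgroup of $H$ is {\bf weakly neat} if it is torsion free and none of its elements has a root of unity other than $1$ as an eigenvalue on $\h$.

\begin{proposition}\label{vol}
Let $b\in B$ and let $\La$ be a weakly neat uniform lattice in $AM_b$. The $A$-orbits in $X_\La=\La\bs(A\times X^b)$ are compact and have a common volume $\la$, and
$$
\la\,\chi_r(X_\La)=\omega(b)\vol(\La\bs AM_b).
$$
\end{proposition}

\prf
Since $\m_b$ has a compact Cartan subalgebra, $X^b$ has no Euclidean factor. Its isometry group $I$ is thus semisimple without compact factors, with Lie algebra $\p_b+[\p_b,\p_b]$. The group $\La$ embeds as a uniform lattice in $A\times I$.

Its image $\bar\La$ in $I$ is discrete (compare \cite{Eb}). Indeed, the commutators of $\bar\La$ lie in the discrete group $\La\cap I$, so the closure of $\bar\La$ has an abelian Lie algebra. The closure has finite covolume, so this algebra is an ideal by Borel's density theorem \cite{Bo}. Hence it is zero. By weak neatness an element of finite order in $\bar\La$ acts trivially on the Lie algebra of $I$, and so is trivial.

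It follows that $Y=\bar\La\bs X^b$ is a compact manifold and that $X_\La\to Y$ is a principal bundle under the torus $A/(\La\cap A)$. The fibres are the $A$-orbits, so $\vol(\La\bs AM_b)=\la\vol(Y)$. The invariant forms on $A$ descend to closed forms on $X_\La$ which span the cohomology of each fibre. The Leray--Hirsch theorem gives $P_{X_\La}(z)=(1+z)^rP_Y(z)$. Hence $\chi_r(X_\La)=\chi(Y)=\omega(b)\vol(Y)$.
\qed

\section{Characters and $\n$-cohomology}

Let $\pi$ be an irreducible unitary representation of $H$, with Harish-Chandra module $V$ and distribution character $\Theta$. We write $\CU$ for enveloping algebras and use the following basic facts \cite[Ch.~3, 4, 8]{Wa}.
\begin{itemize}
\item[(F1)] There is a homomorphism $\mu$ from the center of $\CU(\h)$ to the center of $\CU(\l)$ with $z-\mu(z)\in\n\,\CU(\h)$. The center of $\CU(\l)$ is integral over its image.
\item[(F2)] $V$ is finitely generated over $\CU(\l\oplus\n)$, and each $V/\n^\kappa V$ is a Harish-Chandra module of $L$.
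\item[(F3)] (Casselman) Let $W$ be a Harish-Chandra module of $H$ or $L$, and $\n'$ the nilradical of a minimal parabolic of that group. Then $\dim W/\n'^jW<\infty$ and $\bigcap_j\n'^jW=0$.
\item[(F4)] The character and the $K$-finite matrix coefficients of a Harish-Chandra module are the same in all its Hilbert space realizations.
\end{itemize}

Let $U$ be the set of $\ell\in L$ such that every eigenvalue of $\Ad(\ell)$ on $\n$ has smaller modulus than every eigenvalue on $\l$. It is open, stable under $L$-conjugation and under multiplication by $A^-$, and it contains $A^-K_M$. On $U$ put
$$
\delta(\ell)=\det(1-\ell|\n)>0,\qquad
\Delta(\ell)=\det(1-\ell|\n^*)=\frac{(-1)^{\dim N}\delta(\ell)}{\det(\ell|\n)}.
$$
For $\ell\in U$ the spaces $\n$ and $\bar\n$ belong to the $\dim N$ smallest and largest eigenvalues of $\Ad(\ell)$. So an element of $H$ which conjugates one point of $U$ to another normalizes both spaces and lies in $L$. Conjugation therefore maps $H\times_LU$ diffeomorphically onto an open set $U^H\subset H$. The Jacobian is $J=\delta|\Delta|$.

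An invariant distribution can be pulled back along any submersion to $H$, and submersions which are conjugate by a smooth map give the same pull-back. In this sense we compute with $\Theta$ as with a class function. In particular, $\Theta(h\ell h^{-1})=\theta(\ell)$ defines an invariant distribution $\theta$ on $U$. We will prove the following case of the Hecht--Schmid formula.

\begin{proposition}\label{char}
For every $K_M$-central, $K_M$-finite $f\in C_c^\infty(U)$,
$$
\theta(\Delta f)=\sum_q(-1)^q\tr(f\,|\,H^q(\n,V)).
$$
\end{proposition}

Choose $Z\in\a_0$ with all eigenvalues on $\n$ at most $-1$, and put $a_t=\exp tZ$, $t\ge0$. For $x\in N$ and $y\in\bar N$ let $x_t=a_txa_t^{-1}$ and $y_t=a_t^{-1}ya_t$. In exponential coordinates both maps are linear of norm $O(e^{-t})$. By (F1) there is a relation $Z^j+\sum_{i<j}\mu(z_i)Z^i=0$. Replacing each $\mu(z_i)$ by the scalar $\pi(z_i)$ gives a monic polynomial $q_1$ such that $q_1(Z)$ acts on $V$ as an element of $\n\,\CU(\h)$.

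Given $\nu\in\mathbb N$, choose $\eta\in C_c^\infty(N)$ with $\int\eta(x)p(x)\,dx=p(1)$ for all polynomials $p$ of degree at most $\nu$ in $\log x$. Choose $\bar\eta$ on $\bar N$ in the same way. For $f$ as in the proposition, the convolution of measures
$$
g=f*\eta*\bar\eta
$$
is a test function on the open cell $LN\bar N$. We compute $\Theta(g*a_t)$ in two ways as $t\to\infty$.

\begin{lemma}\label{shrink}
$\Theta(g*a_t)=\theta(f*a_t)+O(e^{-\nu t/2})$.
\end{lemma}

\prf
Put $\Theta_t(h)=\Theta(ha_t)$ and $\theta_t(\ell)=\theta(\ell a_t)$. As $\pi$ is unitary, the $\Theta_t$ form a bounded family of distributions. On $N\times U\times\bar N$ consider the maps
$$
\iota_t(x,\ell,y)=(xy_t^{-1})\,\ell a_t\,(xy_t^{-1})^{-1}a_t^{-1}=x\,y_t^{-1}\,\ell\,y\,x_t^{-1}.
$$
They converge, locally uniformly with all derivatives, to the open embedding $x\ell y$. For large $t$ they thus have inverses on a fixed neighbourhood of $\supp f$ in $H$, and these converge too. Let $p_t$ be the $U$-component of the inverse. Then $p_t(\ell)=\ell$, and invariance of $\Theta$ gives $\Theta_t=\theta_t\circ p_t$. So the $\theta_t$ are bounded near $\supp f$, and
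$$
I_t(x,y)=\int f(\ell)\,\theta_t(p_t(y\ell x))\,d\ell
$$
is smooth near $(1,1)$, each derivative being bounded uniformly in large $t$. Also $I_t(1,1)=\theta(f*a_t)$.

Now $\ell xya_t$ is conjugate to $a_{t/2}^{-1}(ya_t\ell x)a_{t/2}=y_{t/2}\,\ell\,x_{t/2}\,a_t$. Hence
$$
\Theta(g*a_t)=\iint\eta(x)\bar\eta(y)\,I_t(x_{t/2},y_{t/2})\,dx\,dy,
$$
and Taylor's formula for $I_t$ finishes the proof.
\qed

\begin{lemma}\label{asym}
Let $\kappa\ge1$ and $W=V/\n^\kappa V$. If $\nu$ is large enough, then
$$
\Theta(g*a_t)=\tr(f*a_t\,|\,W)+O(e^{-(\kappa-1)t}).
$$
\end{lemma}

\prf
Let $e$ be the projector onto a finite set of $K_M$-types with $e*f=f$. Choose $v_i\in eV$ lifting a basis of $eW$, and let $\xi_i=\xi_i\circ e$ be the dual functionals, regarded as functionals on $V$. Then
\begin{equation}\label{split}
ev-\sum_i\xi_i(v)v_i\in\n^\kappa V\qquad(v\in V).
\end{equation}

{\it A realization in which the $\xi_i$ are continuous.} Let $\n'=\n'_M\oplus\n$ be the nilradical of a minimal parabolic $P'\subset P$. Since $\n$ acts nilpotently on $W$ and $\n'_M$ acts nilpotently on $\n$, we have $\n'^jW\subset(\n'_M)^{j-j_0}W$ for some fixed $j_0$. By (F3) the finite dimensional space $eW$ meets $\n'^jW$ trivially for large $j$. For such $j$, the number $\xi_i(v)$ depends only on the image of $ev$ in the finite dimensional $P'$-module $V/\n'^jV$.

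By Frobenius reciprocity $V$ embeds in the representation induced from this module, and the quotient map becomes evaluation at $1$. By (F4) we may let $\pi$ denote, for the rest of this proof, the closure of $V$ in the induced Hilbert space. The $\xi_i$ are then continuous on the smooth vectors. Write $\|\cdot\|_s$ for the Sobolev norms of $\pi$ and of its dual, and $\breve V$ for the $K$-finite dual of $V$.

{\it A uniform estimate on $\n^\kappa V$.} We claim that there are $C$ and $s$ with
\begin{equation}\label{decay}
|\langle\pi(a_t)v,w\rangle|\le Ce^{-(\kappa-1)t}\|v\|_s\|w\|_s\qquad(v\in\n^\kappa V,\ w\in\breve V).
\end{equation}
Call the matrix coefficient $c(t)$. If $X\in\n$ has $Z$-weight $\beta\le-1$, then
\begin{equation}\label{move}
\langle\pi(a_t)Xv,w\rangle=-e^{\beta t}\langle\pi(a_t)v,Xw\rangle.
\end{equation}
By unitarity $K$-finite matrix coefficients are bounded. So $c$ and its derivatives are $O(e^{-\kappa t})$, with constants depending on $v$ and $w$.

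For every $j$ there is a monic polynomial $q_j$ such that $q_j(Z)$ acts as an element of $\n^j\CU(\h)$: take $q_{j+1}(Z)=q_j(Z)\prod_\beta q_1(Z-\beta)$, where $\beta$ runs over the weights of $\n^{\otimes j}$. The norm of $\pi(a_t)$ grows at most exponentially. So for large $j$ and $s$, formula (\ref{move}) gives
$$
|q_j(d/dt)\,c(t)|\le Ce^{-\kappa t}\|v\|_s\|w\|_s.
$$
Choose $\sigma\in(\kappa-1,\kappa)$ such that no root $\zeta$ of $q_j$ has real part $-\sigma$. Remove the factors $d/dt-\zeta$ one at a time. If $\operatorname{Re}\zeta<-\sigma$, integrate from $0$, where the initial value is $O(\|v\|_s\|w\|_s)$. Otherwise integrate from $\infty$, where the decay just noted leaves no boundary term. Each step preserves a bound $C'e^{-\sigma t}\|v\|_s\|w\|_s$. This proves (\ref{decay}).

{\it The trace.} Expansion in $K$-types, as in the proof that $\pi(g)$ is of trace class, gives $\pi(g)=\sum_jv'_j\otimes w'_j$ with $v'_j\in V$, $w'_j\in\breve V$ and $\sum_j\|v'_j\|_s\|w'_j\|_s<\infty$ for every $s$. As $e\pi(g)=\pi(g)$, we get from (\ref{split}) and (\ref{decay}) that
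$$
\Theta(g*a_t)=\sum_j\langle\pi(a_t)ev'_j,w'_j\rangle
=\sum_i\xi_i\big(\pi(g)\pi(a_t)v_i\big)+O(e^{-(\kappa-1)t}).
$$
The $i$-th term on the right is
$$
\iiint f(\ell)\eta(x)\bar\eta(y)\;\xi_i\big(\pi(\ell xa_t)\pi(y_t)v_i\big)\,d\ell\,dx\,dy.
$$
By continuity $\xi_i$ kills $\n^\kappa v$ for all smooth vectors $v$. So the last factor is a polynomial of degree less than $\kappa$ in $\log x$, and the $x$-integral sets $x=1$. By Taylor's formula $\int\bar\eta(y)\pi(y_t)v_i\,dy=v_i+O(e^{-\nu t})$ in every Sobolev norm. The functionals $\xi_i\circ\pi(\ell a_t)$ grow at an exponential rate independent of $\nu$. For large $\nu$ we may therefore set $y=1$, with an error $O(e^{-\kappa t})$.

Finally, $h\mapsto\xi_i(\pi(h)v_i)$ is a right $K$-finite eigenfunction of the Casimir operator, hence analytic by elliptic regularity. Its restriction to $L$ has the same Taylor series along $K_M$ as the corresponding matrix coefficient of $W$, so the two agree. The remaining sum is thus $\tr(f*a_t|W)$.
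\qed

\begin{lemma}\label{ar}
For $\kappa\ge0$ the $H^q(\n,\n^\kappa V)$ are Harish-Chandra modules of $L$. The eigenvalues of $Z$ on them have real part at most $c-\kappa$, with $c$ independent of $\kappa$.
\end{lemma}

\prf
Under the diagonal action the complex $C=\wedge^*\n^*\otimes\n^\kappa V$ is a finitely generated $\CU(\l\oplus\n)$-module, and the cocycles form a submodule $C'$. The Rees algebra $\bigoplus_j\n^j\CU(\l\oplus\n)z^j$ is Noetherian, being a quotient of the enveloping algebra of the finite dimensional Lie algebra generated by $\l\oplus\n$ and $\n z$. So the usual Artin--Rees argument gives $C'\cap\n^jC\subset\n C'$ for large $j$. The elements of $\n C'$ are coboundaries, since $\n$ acts trivially on cohomology.

As $\n$ acts nilpotently on $\wedge^*\n^*$, we have $\wedge^*\n^*\otimes\n^{\kappa'}V\subset\n^jC$ for large $\kappa'$. Hence $H^q(\n,\n^\kappa V)$ is a subquotient of $\wedge^q\n^*\otimes\n^\kappa V/\n^{\kappa'}V$. Both claims follow, since $\n^iV/\n^{i+1}V$ is a quotient of $\n^{\otimes i}\otimes V/\n V$.
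\qed

\noindent{\bf Proof of Proposition \ref{char}: }
Replace $f$ by $f*a_t$. We first show that both sides are exponential polynomials in $t\ge0$. This is clear on the right.

For a $K$-central $\Phi\in C_c^\infty(U^H)$ put $\Phi^\flat(\ell)=\int_N\Phi(\ell x)\,dx$, $\ell\in U$. The map $x\mapsto x\ell x^{-1}\ell^{-1}$ is a diffeomorphism of $N$ with Jacobian $\delta(\ell)$. So $H=KNL$ gives, with compatible measures,
$$
\Theta(\Phi)=\int_U\theta(\ell)J(\ell)\int_N\Phi(x\ell x^{-1})\,dx\,d\ell=\theta(\delta\,\Phi^\flat).
$$
Every $K_M$-central $f\in C_c^\infty(U)$ is some $\Phi^\flat$: set $\Phi(kx\ell(kx)^{-1})=\eta_1(x)f(\ell)/|\Delta(\ell)|$, with $\eta_1\in C_c^\infty(N)$ invariant under $K_M$ and of integral one. For any test function $\Phi$ on $H$, the function $(X*\Phi)^\flat$ is zero if $X\in\n$ and is $X*\Phi^\flat$ if $X\in\l$. Hence $(z*\Phi)^\flat=\mu(z)*\Phi^\flat$ for central $z$, and so $\theta(\delta\cdot(q_1(Z)*f))=0$. This says that $q_1(d/dt)$ kills $\theta(\delta\cdot(f*a_t))$. Up to sign $\Delta/\delta$ is a character of $L$, so $\theta(\Delta\cdot(f*a_t))$ is an exponential polynomial too.

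Next, $\Delta(\ell a_t)$ is a finite sum $\sum e^{\beta t}\Delta_\beta(\ell)$ with virtual characters $\Delta_\beta$. Apply Lemmas \ref{shrink} and \ref{asym} to each $\Delta_\beta f$, then the Euler-Poincar\'e principle, then Lemma \ref{ar} and the long exact sequence. Up to errors $O(e^{(c-\kappa)t})$, with a new $c$ independent of $\kappa$, we get
\begin{align*}
\theta(\Delta\cdot(f*a_t))
&\approx\sum_q(-1)^q\tr(f*a_t\,|\,\wedge^q\n^*\otimes V/\n^\kappa V)\\
&=\sum_q(-1)^q\tr(f*a_t\,|\,H^q(\n,V/\n^\kappa V))\\
&\approx\sum_q(-1)^q\tr(f*a_t\,|\,H^q(\n,V)).
\end{align*}
Since $\kappa$ is arbitrary, the two exponential polynomials are equal. Put $t=0$.
\qed

\section{The Lefschetz formula}

Let $G$ be a connected Lie group. As in \cite{D1} we {\bf assume}:
\begin{itemize}
\item[{\bf(A1)}] $G=H\ltimes R$ with $R$ abelian and $H$ as above.
\item[{\bf(A2)}] No element of $A^{reg}M$ has a nontrivial fixed point in $R$ or in $\hat R$.
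\end{itemize}
The connected group $H$ fixes the maximal compact torus of $R$ pointwise, so $R$ is a vector group by (A2). Let $\Ga=\Ga_H\ltimes\Ga_R$ with uniform lattices $\Ga_H\subset H$ and $\Ga_R\subset R$, where $\Ga_H$ is weakly neat. Write $N_\Ga(\pi)$ for the multiplicity of $\pi$ in $L^2(\Ga\bs G)$.

Let $\CE_P(\Ga)$ be the set of classes $[\ga]$ in $\Ga$ whose component $\ga_H$ is $H$-conjugate to some $a_\ga b_\ga\in A^-B$. For such a class the centralizer $\Ga_\ga$ projects isomorphically onto a subgroup of finite index in the centralizer of $\ga_H$ in $\Ga_H$ (see Step 3 below). After conjugation it is thus a uniform lattice in $AM_{b_\ga}$. Let $X_\ga$ and $\la_\ga$ be the manifold and the orbit volume which Proposition \ref{vol} attaches to it. For $R=0$, $X_\ga$ is the manifold of closed geodesics in the class $[\ga]$, see \cite{DKV}.

For $\pi\in\hat G$ trivial on $R$, let $H^q(\n,\pi)$ be the cohomology of its Harish-Chandra module, and put
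$$
\CL_\pi(\ph)=\sum_{p,q}(-1)^{p+q}\int_{A^-}\ph(a)\tr\big(a\,|\,(H^q(\n,\pi)\otimes\wedge^p\p_M\otimes V_{\breve\tau})^{K_M}\big)\,da.
$$

\begin{theorem}[Lefschetz formula]
Let $\ph$ be a compactly supported function of class $C^{\dim G}$ on $\overline{A^-}$ whose derivatives of order at most $\dim G$ vanish on the boundary. Then
$$
\sum_{\substack{\pi\in\hat G\\ \pi|_R\equiv1}}N_\Ga(\pi)\,\CL_\pi(\ph)
=(-1)^{\dim N}\sum_{[\ga]\in\CE_P(\Ga)}
\frac{\la_\ga\,\chi_r(X_\ga)\,\ph(a_\ga)\tr\breve\tau(b_\ga)}{\det(1-a_\ga b_\ga|\n)\,|\det(1-\ga|\r)|}.
$$
The left sum converges absolutely and the right sum is finite.
\end{theorem}

\noindent{\bf Remark:} This is the first version of the formula in \cite{D1}, with the same hypotheses. The other versions are deduced from it there. Three details of the printed statement have been adjusted.
\begin{itemize}
\item It has $\tr\tau(b_\ga)$ on the right. The dual is needed, as one sees for compact $M$, where $f_{\e,t}=\tr\breve\tau$.
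\item The determinant on $\r$ arises there as a Jacobian, so it enters by its absolute value.
\item We take $X_\ga$ and $\la_\ga$ as in the introduction of \cite{D1}: they refer to $\Ga$, and $\la_\ga$ is the volume of an orbit. Section 3 of \cite{D1} projects the whole centralizer to $A$, which need not give the period lattice of an orbit. Compare the later formulation in \cite[Sec.~2]{D3}.
\end{itemize}

\prf
{\it Step 1: $R=0$ and $\ph\in C_c^\infty(A^-)$.} Fix $\psi\in C_c^\infty(H)$ of integral one. For $f\in C_c^\infty(U)$ let $f^H\in C_c^\infty(U^H)$ be the push-forward of $\psi(h)f(\ell)\,dh\,d\ell$ under $(h,\ell)\mapsto h\ell h^{-1}$. Explicitly,
\begin{equation}\label{push}
f^H(h\ell h^{-1})=J(\ell)^{-1}\int_L\psi(hx)f(x^{-1}\ell x)\,dx.
\end{equation}
Then $\Theta(f^H)=\theta(f)$ for every character $\Theta$, and $\CO^H_\ell(f^H)=\CO^L_\ell(f)/J(\ell)$ for $\ell\in U$.

Take $f(am)=\ph(a)f_{\e,t}(m)$, with $\e$ so small that $\supp f\subset U$, and put $\Phi=(\Delta f)^H$. Propositions \ref{char} and \ref{ep} give $\tr\pi(\Phi)=\CL_\pi(\ph)$. The Selberg trace formula
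$$
\sum_\pi N_\Ga(\pi)\tr\pi(\Phi)=\sum_{[\ga]}\vol(\Ga_\ga\bs H_\ga)\,\CO_\ga^H(\Phi)
$$
therefore reads
$$
\sum_\pi N_\Ga(\pi)\CL_\pi(\ph)=\sum_{[\ga]}\vol(\Ga_\ga\bs H_\ga)\,\frac{\Delta}{J}(a_\ga m_\ga)\,\ph(a_\ga)\,\CO_{m_\ga}(f_{\e,t}).
$$
Here $[\ga]$ runs over a finite set of classes independent of $t$, and $\ga$ is conjugate to $a_\ga m_\ga\in U$. All $\ga$ are semisimple as $\Ga$ is uniform.

Let $t\to0$. By Proposition \ref{orb} only the classes in $\CE_P(\Ga)$ remain. By Proposition \ref{vol} the volume times the orbital integral tends to $\la_\ga\chi_r(X_\ga)\tr\breve\tau(b_\ga)$. For $b\in B$ we have $\det(b|\k)=1$, as $K$ is connected, and $\det(b|\k_M)=1$, as $b$ centralizes a maximal torus of $K_M$. Since $\n\cong\k/\k_M$ under $K_M$, we get $\det(b|\n)=1$. Hence $\Delta/J=(-1)^{\dim N}/\delta$ on $A^-B$, and the formula follows.

\medskip
{\it Step 2: $R=0$ and general $\ph$.} Let $d=\dim H$. Extended by zero, $\ph$ is of class $C^d$ on $A$. Translating it into the chamber and mollifying, we see that it is a $C^d$-limit of functions in $C_c^\infty(A^-)$ supported in one compact set $\Omega\subset A$. Only finitely many classes have $a_\ga\in\Omega$. So it suffices to show, for such functions, that
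\begin{equation}\label{bound}
\sum_\pi N_\Ga(\pi)|\CL_\pi(\ph)|\le C_\Omega\|\ph\|_{C^d}.
\end{equation}

Assume $\|\ph\|_{C^d}=1$. Let $w(a)$ be the minimum of $-\alpha(\log a)$ over the roots $\alpha$ in $\n$, and let $c$ be a large constant. A dyadic partition of unity writes $\ph$ as a finite sum of functions $\ph_\e$, $\e=1,\frac12,\frac14,\dots$, supported in $c\e\le w\le4c\e$. Taylor's formula at the walls gives $\|\ph_\e\|_{C^j}=O(\e^{d-j})$ for $j\le d$. Put $f=\ph_\e f_{\e,\e^2}$ and $\Phi=(\Delta f)^H$. The derivatives of order $j\le d$ of $f$ are $O(\e^{d-n-j})$, and its support has volume $O(\e^n)$.

As $c$ is large, this support lies in $U$, and on it $\Ad(\ell)|_\n$ and $\Ad(\ell)^{-1}|_{\bar\n}$ have norm at most $e^{-\e}$. Let $\Xi(\ell)$ be the inverse of $\Ad(\ell)^{-1}-1$ on $\n\oplus\bar\n$. On $\supp f$ the derivatives of order $j$ of $\Xi$ are then $O(\e^{-1-j})$, and those of $\Delta$ are $O(\e^{-j}|\Delta|)$.

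A left invariant vector field $X$ on $H$ lifts under conjugation to the field $(\Xi(\ell)X',X'')$ on $H\times U$, where $X'$ and $X''$ are the components of $\Ad(h)^{-1}X$ in $\n\oplus\bar\n$ and $\l$. So each derivative of $\Phi$ costs one factor $\e^{-1}$. Precisely, a derivative of order at most $s=[d/2]+1$ is a finite sum of push-forwards of products $\psi'(h)f'(\ell)$, with $\psi'$ independent of $\e$, $\supp f'\subset\supp f$ and $f'=O(\e^{d-n-s}|\Delta|)$. By (\ref{push}) and Minkowski's inequality such a push-forward has $L^2$-norm $O(\|J^{-1/2}f'\|_{L^2})$. Since $\Delta^2/J$ is bounded on compact subsets of $L$ and $n\le d-3$, the Sobolev norm of $\Phi$ satisfies
$$
\|\Phi\|_{W^{s,2}}=O(\e^{d-s-n/2})=O(\e^{1/2}).
$$

The operator on $\Ga\bs H$ with kernel $\sum_\ga\Phi(x^{-1}\ga y)$ thus has Hilbert--Schmidt norm $O(\e^{1/2})$ from $L^2$ to $W^{s,2}$. The inclusion $W^{s,2}\subset L^2$ is Hilbert--Schmidt, because $s>d/2$. So the trace norm on $L^2$ is $O(\e^{1/2})$, and it dominates $\sum_\pi N_\Ga(\pi)|\CL_\pi(\ph_\e)|$. Summing over $\e$ gives (\ref{bound}).

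\medskip
{\it Step 3: general $R$.} The $R$-invariants of $L^2(\Ga\bs G)$ form $L^2(\Ga_H\bs H)$, so the left side is the same for $\Ga$ as for $\Ga_H$. Fix $[\ga_H]\in\CE_P(\Ga_H)$, with centralizer $\La$ in $\Ga_H$. By (A2) the map $1-\ga_H$ is invertible on $R$, so the set $\Ga_R/(1-\ga_H)\Ga_R$ has $|\det(1-\ga_H|\r)|$ elements.

Conjugation by $u\sigma$, with $u\in\Ga_R$ and $\sigma\in\La$, sends $v\ga_H$ to $(\sigma v+(1-\ga_H)u)\ga_H$. So the classes $[\ga]$ above $[\ga_H]$ correspond to the $\La$-orbits in this finite set, and $\Ga_\ga$ projects isomorphically onto a stabilizer. By Proposition \ref{vol}, $\la_\ga\chi_r(X_\ga)$ is $\la_{\ga_H}\chi_r(X_{\ga_H})$ times the size of the orbit. Hence
$$
\sum_{[\ga]\text{ above }[\ga_H]}\frac{\la_\ga\chi_r(X_\ga)}{|\det(1-\ga|\r)|}=\la_{\ga_H}\chi_r(X_{\ga_H}),
$$
and the right side is also the same for $\Ga$ as for $\Ga_H$.
\qed

\end{document}
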